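\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{subproof}{\begin{proof}[Subproof]}{\end{proof}}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GF}{\mathrm{GF}}
\newcommand{\delete}{\backslash}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\spn}{span}

\begin{document}
\title{Excluded minors of exponential branch width}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that, for each finite field $\F$ of large characteristic $p$, the class of $\F$-representable matroids has at least $2^{2^{cp^{1/6}}}$ excluded minors of branch width at least $2^{cp^{1/6}}$, where $c$ is a positive absolute constant. In particular, the excluded minors in Rota's Conjecture are not polynomially bounded in terms of the order of the field, in size or in branch width.
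\end{abstract}

\section{Introduction}

The subject of this paper is the following lower bound.

\begin{theorem}\label{thm:intro}
There is a constant $c>0$ such that, if $p$ is a sufficiently large prime and $\F$ is a finite field of characteristic $p$, then the class of $\F$-representable matroids has at least
\[
2^{2^{cp^{1/6}}}
\]
pairwise non-isomorphic excluded minors, each of branch width at least $2^{cp^{1/6}}$.
\end{theorem}

It is a consequence of Theorem~\ref{thm:main}, in which each of these excluded minors has the cycle matroid of an exponentially large grid as a restriction.

Rota conjectured that, for each prime power $q$, there are only finitely many excluded minors for $\GF(q)$-representability. A proof was announced by Geelen, Gerards, and Whittle \cite{GGW14}. Finiteness leaves two questions: how many excluded minors are there, and how complicated are they? For $q=2,3,4$ there are one, four, and seven, and none has more than eight elements \cite{GGK,Oxley}. For $q=5$ there are at least $564$ \cite{MR}. The strongest general bound that we know of is due to Oxley, Semple, and Vertigan \cite{OSV}:

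\begin{theorem}\label{thm:osv}
There are at least $2^{q-4}$ excluded minors for $\GF(q)$-representability.
\end{theorem}

Their matroids arise from $U_{2,q+2}$ by generalized $\Delta$--$Y$ exchanges, and so have $q+2$ elements. The other published families known to us also have size polynomial in $q$. For prime fields, Theorem~\ref{thm:intro} replaces the exponential count by a doubly exponential one, and polynomial size by exponential size, both in terms of a power of $q$.

Branch width is central to work on Rota's Conjecture. Geelen and Whittle \cite{GW02} proved that only finitely many excluded minors have any given branch width, so the conjecture amounts to bounding this parameter. The usual plan is to use large branch width to find elements that can be removed harmlessly. Geelen and van Zwam \cite{GZ} showed that this is cheap if one only needs to keep 3-connectivity and a minor $N$: branch width $20k+2|E(N)|$ allows $k$ elements to be deleted or contracted. Theorem~\ref{thm:intro} shows that, to keep non-representability, exponential branch width is needed to guarantee even one removable element.

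One step of the announced proof bounds, in terms of $\F$, the branch width of two $\F$-representable matroids that differ by relaxing a circuit-hyperplane. Geelen and Hoersch \cite{GH} showed that this statement implies the Bounded Canopy Conjecture on fragile matroids (see \cite{MWZ}). Our construction shows that this bound must also be exponential.

\begin{theorem}\label{thm:relax}
There is a constant $c>0$ such that, for each sufficiently large prime $p$, there are two $\GF(p)$-representable matroids of branch width at least $2^{cp^{1/6}}$, one of which is obtained from the other by relaxing a circuit-hyperplane.
\end{theorem}

Over an infinite field, every representable matroid is a minor of an excluded minor \cite{MNW}. Over a finite field, an excluded minor contains neither a large projective geometry \cite{GGW06} nor a long sequence of nested separations of a given order \cite{BG}. Our result shows that it can still contain very large grids.

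The proof has three parts. We first build a graph with $O(k)$ terminals and about $4^k$ vertices in which two disjoint paths problems each have a unique solution, and in which almost every edge lies in exactly one of the two solutions. Next we assign weights to the terminals, so that a single field element records whether a set of edges solves either problem. This needs only $p\geq Ck^6$. The two solutions now determine two points of a projective line. Finally, we add all the other points of that line to the matroid, together with one free point. In a representation the free point has nowhere to go, until one of the solutions is destroyed.

Several ingredients come from earlier work. The folds in our graph, and the doubling that they force, are adapted from the example of Adler, Kolliopoulos, Krause, Lokshtanov, Saurabh, and Thilikos \cite{AKKLST} (see also \cite{AK}) of a unique linkage in a graph of exponential tree width. A similar doubling occurs in work of Kratochv\'il and Matou\v{s}ek \cite{KM}. One unique linkage is not enough for us, since its edges can be contracted. Geelen and Hoersch \cite{GH} compress a fixed minor into a single field element by passing to an extension field. We avoid the growth of the field by using convexity, through Jarn\'ik's lattice polygons \cite{Jarnik}. None of the results announced in \cite{GGW14} is used.

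\paragraph{Notation.} For matroid terminology we refer to Oxley \cite{Oxley}. We identify a path or a cycle with its edge set when convenient. All constants in asymptotic notation are absolute.

\section{Words, weights, and free points}

\subsection{Words}

Let $\Gamma$ be the group generated by letters $x_1,x_2,\ldots$, subject only to the relations $x_i^2=1$. A word is \emph{reduced} if no two consecutive letters are equal. Each element of $\Gamma$ is represented by a unique reduced word, and all other words representing it are longer.

\begin{lemma}\label{lem:disc}
Consider finitely many disjoint simple curves in a closed disc, each labelled by a letter and having both ends on the boundary. The word formed by the labels of the ends, read around the boundary, is the identity of $\Gamma$.
\end{lemma}

\begin{proof}
No two curves have interlacing ends, so the two ends of some curve are consecutive in the word. Cancel these two letters, remove the curve, and use induction.
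\end{proof}

The \emph{Zimin words} are defined by $z_1:=x_1$ and $z_j:=z_{j-1}x_jz_{j-1}$. For a positive integer $i$, let $c(i)$ be the largest $j$ such that $2^{j-1}$ divides $i$. The following properties are immediate by induction.

\begin{lemma}\label{lem:zimin}
The word $z_j$ is a reduced palindrome of length $2^j-1$, and its $i$th letter is $x_{c(i)}$. Moreover,
\[
z_j=x_1(x_2z_1)(x_3z_2)\cdots(x_jz_{j-1}).
\]
\end{lemma}

\subsection{Weights}

We will need to recognize two particular assignments of $k+1$ sources to $k+2$ sinks from one sum in $\GF(p)$. Although there are more than $k^k$ assignments, a prime of polynomial size is enough.

\begin{lemma}\label{lem:weights}
There is a constant $C$ with the following property. If $k\geq 1$ and $p\geq Ck^6$ is prime, then there are nonzero $a_1,\ldots,a_{k+1},b_1,\ldots,b_{k+2}\in\GF(p)$ such that, with
\[
\sigma:=\sum_{i=1}^k a_ib_i+a_{k+1}b_{k+1},\qquad
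\sigma':=\sum_{i=1}^k a_ib_i+a_{k+1}b_{k+2},
\]
and $B:=\{0,\pm b_1,\ldots,\pm b_{k+2}\}$, the following hold.
\begin{enumerate}
\item\label{it:w1} If $i\neq j$, then $b_i\neq\pm b_j$. In particular, $\sigma\neq\sigma'$.
\item\label{it:w2} The only $\beta\in B^{k+1}$ with $\sum_i a_i\beta_i=\sigma$ is $(b_1,\ldots,b_k,b_{k+1})$, and the only one with $\sum_i a_i\beta_i=\sigma'$ is $(b_1,\ldots,b_k,b_{k+2})$.
\item\label{it:w3} Some $\tau\in\GF(p)$ is not of the form $\sum_i a_i\beta_i$ with $\beta\in B^{k+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
There are $\Theta(r^2)$ primitive integer vectors in $[-r,r]^2$. Choose $r=O(\sqrt k)$ so that there are at least $2k+6$. Double these vectors and place them end to end in order of direction. They form a centrally symmetric convex polygon $P$, which we translate so that its centre is the origin. Its vertices are integral, with coordinates $O(r^3)$.

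Let $v_1,\ldots,v_{k+2}$ be consecutive vertices of $P$. No two of them are equal or opposite. For $i\leq k$, let $u_i$ be the sum of the primitive outer normals of the two sides at $v_i$. Let $u_{k+1}$ be the primitive outer normal of the side $v_{k+1}v_{k+2}$. The $u_i$ have coordinates $O(r)$. On the set $B_0:=\{0,\pm v_1,\ldots,\pm v_{k+2}\}$, the function $\langle u_i,\cdot\rangle$ attains its maximum only at $v_i$ if $i\leq k$, and exactly at $v_{k+1}$ and $v_{k+2}$ if $i=k+1$.

Since $(-1)\cdot 2\cdot(-2)$ is a square, some $D\in\{-1,2,-2\}$ is a square modulo $p$. Hence there is a ring homomorphism $\pi:\Z[\sqrt D]\to\GF(p)$. If $x+y\sqrt D$ is a nonzero element of its kernel, then $x^2-Dy^2$ is a nonzero multiple of $p$. It follows that $\pi$ is injective on
\[
R:=\{x+y\sqrt D : x,y\in\Z \text{ and } |x|,|y|\leq\sqrt p/4\}.
\]
For $w=(x,y)\in\Z^2$, define $\alpha(w):=Dx+y\sqrt D$ and $\gamma(w):=x+y\sqrt D$. The rational part of $\alpha(u)\gamma(w)$ is $D\langle u,w\rangle$. Put $a_i:=\pi(\alpha(u_i))$ and $b_j:=\pi(\gamma(v_j))$, and for $w_1,\ldots,w_{k+1}\in B_0$ put
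\[
S(w_1,\ldots,w_{k+1}):=\sum_{i=1}^{k+1}\alpha(u_i)\gamma(w_i).
\]
Both coordinates of such a sum are $O(kr^4)=O(k^3)$. So, if $C$ is large enough, $R$ contains each $\alpha(u_i)$, each $\pm\gamma(v_j)$, and both $S$ and $S+D$ for each of these sums $S$. In particular, the weights are nonzero and \eqref{it:w1} holds.

Let $S_0:=S(v_1,\ldots,v_{k+1})$, so that $\pi(S_0)=\sigma$. If $\pi(S(w_1,\ldots,w_{k+1}))=\sigma$, then $S(w_1,\ldots,w_{k+1})=S_0$. Comparing rational parts, we find that $\sum_i\langle u_i,w_i\rangle$ takes its maximum value. Hence $w_i=v_i$ for $i\leq k$, and $w_{k+1}\in\{v_{k+1},v_{k+2}\}$. Since $\sigma\neq\sigma'$, we have $w_{k+1}=v_{k+1}$. The same argument applies to $\sigma'$, which proves \eqref{it:w2}. Finally, $S(w_1,\ldots,w_{k+1})=S_0+D$ would require $\sum_i\langle u_i,w_i\rangle$ to exceed its maximum. So $\tau:=\pi(S_0+D)$ satisfies \eqref{it:w3}.
\end{proof}

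\subsection{Free points}

We place a point freely on a line in the standard way.

\begin{lemma}\label{lem:free}
Let $o$ and $a$ be vectors over $\F$, let $Z$ be a set of vectors over $\F$, and let $\theta$ be an element of an extension field with $\theta\notin\F$. Then $Z$ spans $a-\theta o$ over the extension field if and only if $Z$ spans both $a$ and $o$.
\end{lemma}

\begin{proof}
Suppose $Z$ spans $a-\theta o$. Each linear functional $y$ over $\F$ that vanishes on $Z$ satisfies $y(a)=\theta y(o)$, and hence $y(a)=y(o)=0$. The converse is clear.
\end{proof}

\section{A graph with two unique linkages}\label{sec:graph}

Fix $k\geq 3$, and let $m:=2^k$. Let $T$ be the plane graph whose vertices are the integer points $(i,j)$ with $0\leq j\leq i\leq m$, two being adjacent when they are at distance one. Each edge is \emph{horizontal} or \emph{vertical}. The graph is drawn in a right-angled triangle whose \emph{legs} are the sides $j=0$ and $i=m$.

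Take two copies $T^+$ and $T^-$ of $T$, and glue the two triangles along both legs, identifying corresponding vertices and edges. The result is a graph $L$, with $2m^2$ edges, drawn in a closed disc. Write $d_i^\pm$ for the copy of $(i,i)$ in $T^\pm$. The vertices on the boundary of the disc are, in cyclic order,
\[
(0,0),\ d_1^-,\ldots,d_{m-1}^-,\ (m,m),\ d_{m-1}^+,\ldots,d_1^+ .
\]
The vertex $(m,0)$ is in the interior.

For $0\leq j<m$, let $H_j$ be the path of $L$ formed by the vertices with second coordinate $j$. For $0<i\leq m$, let $V_i$ be the path formed by the vertices with first coordinate $i$. The paths $H_j$ partition the horizontal edges, and the paths $V_i$ partition the vertical edges. The legs are $H_0$ and $V_m$. For $0<i<m$, the paths $H_i$ and $V_i$ both join $d_i^-$ to $d_i^+$, and they are internally disjoint.

We define $k$ intervals of boundary vertices, called \emph{folds}:
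\[
F_j:=\{d_i^-:2^j<i<2^{j+1}\}\quad(1\leq j<k),\qquad F_k:=\{d_i^+:0<i<m\}.
\]
The fold $F_j$ has $2^j-1$ vertices. Let $s_j$ be its middle vertex, and let $t_j:=d^-_{2^{j-1}}$. Thus $d_1^-,\ldots,d_{m-1}^-$ split, in order, as
\[
t_1,\ t_2,\ F_1,\ t_3,\ F_2,\ \ldots,\ t_k,\ F_{k-1}.
\]
Put $s_{k+1}:=(m,0)$, $t_{k+1}:=(0,0)$, and $t_{k+2}:=(m,m)$. We call the $s_j$ \emph{sources} and the $t_j$ \emph{sinks}.

\begin{definition}
The graph $G$ is obtained from $L$ by adding, in each fold $F_j$, an edge between every two distinct vertices that are placed symmetrically about $s_j$. The added edges are \emph{links}. The set $H$ consists of the links and the horizontal edges, and the set $V$ consists of the links and the vertical edges.
\end{definition}

Note that each $d_i^\pm$ with $0<i<m$ is either a source, or a sink, or an end of exactly one link, and that these cases are exclusive.

\begin{lemma}\label{lem:linkage}
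The graph $G$ has exactly one collection of vertex-disjoint paths $P_1,\ldots,P_{k+1}$ such that $P_j$ joins $s_j$ to $t_j$ for each $j$, and the union of these paths is $H$. The same holds with $t_{k+2}$ in place of $t_{k+1}$ and $V$ in place of $H$.
\end{lemma}

\begin{proof}
For $0<i<m$, give $d_i^\pm$ the label $x_{c(i)}$. By Lemma~\ref{lem:zimin}, the labels along $F_j$ spell $z_j$. So the ends of each link have equal labels, as do the ends of each $H_i$ with $i>0$. Consider the subgraph formed by these paths and the links. Its vertices have degree two, except for $s_j$ and $t_j$ with $j\leq k$, which have degree one and label $x_j$. Hence it has a path component joining $s_j$ to $t_j$ for each $j\leq k$. Together with $H_0$, these give a collection of paths as required.

Now let $P_1,\ldots,P_{k+1}$ be any such collection. Deleting the links breaks $P_j$ into paths of $L$, which we call its \emph{pieces} and label by $x_j$. Each piece has at least one edge. All ends of pieces, other than $s_{k+1}$, are on the boundary of the disc.

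\begin{claim}\label{cl:folds}
For $1\leq j\leq k$, each vertex of $F_j$ is an end of a piece, and the labels of these pieces spell $z_j$.
\end{claim}

\begin{subproof}
Assume this for all smaller $j$. Apply Lemma~\ref{lem:disc} to the pieces of $P_1,\ldots,P_j$ only, and let $y_l$ be the word contributed by $F_l$. For $l<j$ we have $y_l=z_l$. For $l>j$, the source $s_l$ contributes nothing, and each link of $F_l$ that is used contributes equal letters in symmetric positions. So $y_l=1$ in $\Gamma$. The sink $t_l$ contributes $x_l$ if $l\leq j$, and nothing otherwise. Therefore
\[
x_1(x_2z_1)\cdots(x_jz_{j-1})\,y_j=1 .
\]
By Lemma~\ref{lem:zimin}, $y_j=z_j^{-1}=z_j$ in $\Gamma$. But $z_j$ is reduced of length $|F_j|$, while $y_j$ has length at most $|F_j|$. So the two words are identical.
\end{subproof}

It follows that every link is used, and that $d_i^\pm$ is an end of a piece labelled $x_{c(i)}$ whenever $0<i<m$.

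Fix $i$ with $0\leq i<m$. The points with first coordinate at most $i+\frac12$ form a smaller disc, which does not contain $s_{k+1}$. Its boundary consists of an arc of the old boundary and an arc that crosses $2i+1$ horizontal edges. Apply Lemma~\ref{lem:disc} to the parts of all the pieces that lie in this disc. The first arc contributes
\[
x_{c(i)}\cdots x_{c(1)}\,x_{k+1}\,x_{c(1)}\cdots x_{c(i)},
\]
which is reduced and has length $2i+1$. So the second arc contributes at least $2i+1$ letters, and every edge that it crosses is used. As $i$ was arbitrary, the paths use all of $H$. Since $H$ already contains a path from $s_j$ to $t_j$ for each $j$, they use no other edge.

The second statement is proved in the same way, with the paths $V_i$ in place of the paths $H_i$. Claim~\ref{cl:folds} is unchanged. In the last step we use, for $0<j\leq m$, the points with second coordinate at least $j-\frac12$. One boundary arc of this disc crosses $2(m-j)+1$ vertical edges, and the other contributes the reduced word
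\[
x_{c(j)}\cdots x_{c(m-1)}\,x_{k+1}\,x_{c(m-1)}\cdots x_{c(j)}. \qedhere
\]
\end{proof}

We record three simple facts for later use.

\begin{lemma}\label{lem:graphfacts}
The graph $G$ has the following properties.
\begin{enumerate}
\item\label{it:g1} In each of the spanning subgraphs with edge sets $H$ and $V$, every component is a path with exactly one sink, and that sink is an end of the path.
\item\label{it:g2} Adding an edge of $G$ to either of these subgraphs joins two components.
\item\label{it:g3} If $v$ is not a sink, then every component of $G-v$ contains a sink.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $H$ covers all vertices except $t_{k+2}$, and $V$ covers all except $t_{k+1}$. So \eqref{it:g1} follows from Lemma~\ref{lem:linkage}. A vertical edge joins $H_j$ to $H_{j+1}$ for some $j$, or joins $H_{m-1}$ to $t_{k+2}$. Now $H_0=P_{k+1}$, and $H_j\subseteq P_{c(j)}$ for $j>0$. Since $c(j)\neq c(j+1)$, this proves \eqref{it:g2} for $H$. The proof for $V$ is the same.

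The graph $L-\{t_{k+1},t_{k+2}\}$ is a union of unit squares, any two of which are connected by a sequence of squares in which consecutive members share an edge. So it is 2-connected. It contains $t_1$, and \eqref{it:g3} follows.
\end{proof}

\section{From linkages to matroids}\label{sec:matroid}

Let $\F$ be a finite field of order $q$ and characteristic $p\geq Ck^6$, and let $a_i$, $b_j$, $\sigma$, $\sigma'$, and $\tau$ be as in Lemma~\ref{lem:weights}.

A \emph{signing} is a function $\eps:E(G)\to\{1,-1\}$ such that all links and all edges on the legs are positive, and such that the two copies of each edge of $T$ have equal signs. The product of the signs along each path $H_j$ or $V_i$ is then $1$. The signs are needed only to produce many excluded minors. For the bound on branch width one may take them all to be positive.

Let $U$ be the set of vertices of $G$ that are not sinks. We work in the vector space over $\F$ with basis $U\cup\{o\}$. Put $\bar v:=v$ for $v\in U$, and $\bar t_j:=b_jo$. We represent an edge $uv$ of $G$ by the vector
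\[
\bar u-\eps(uv)\,\bar v,
\]
which is well defined up to sign. Put
\[
a:=\sum_{i=1}^{k+1}a_is_i,\qquad \ell_\lambda:=a-\lambda o .
\]
The vectors $o$ and $\ell_\lambda$, for $\lambda\in\F$, represent the $q+1$ points of a projective line $\Lambda$. We say that a set $Z\subseteq E(G)$ has \emph{value} $\lambda$ if $Z$ spans $\ell_\lambda$ but does not span $o$.

\begin{lemma}\label{lem:values}
For each signing, $H$ is the unique set with value $\sigma$, $V$ is the unique set with value $\sigma'$, and no set has value $\tau$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:graphfacts}\eqref{it:g1}, the vectors of $H$ together with $o$ form a basis. The product of the signs along the path of $H$ from $s_i$ to $t_i$ is $1$, so this path spans $s_i-b_io$. Hence $H$ has value $\sigma$. Likewise $V$ has value $\sigma'$.

Suppose $Z$ has value $\lambda$. Choose a linear functional $y$ that vanishes on $Z$ and has $y(o)=1$. Then $y(\bar u)=\pm y(\bar v)$ for each $uv\in Z$, and $y(\bar t_j)=b_j$. By Lemma~\ref{lem:weights}\eqref{it:w1}, no component of the spanning subgraph with edge set $Z$ contains two sinks. We may redefine $y$ to be zero on all components that contain no sink, since it will still vanish on $Z$. Now $y(s_i)=\pm b_j$ if $s_i$ is in the component of $t_j$, and $y(s_i)=0$ if its component has no sink. As $y(\ell_\lambda)=0$, we have
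\[
\lambda=\sum_{i=1}^{k+1}a_i\,y(s_i).
\]
So $\lambda\neq\tau$. If $\lambda=\sigma$, then Lemma~\ref{lem:weights}\eqref{it:w2} shows that $s_i$ is in the component of $t_i$ for each $i\leq k+1$. These components are distinct, so $H\subseteq Z$ by Lemma~\ref{lem:linkage}. Any further edge would join two components with sinks, by Lemma~\ref{lem:graphfacts}. Hence $Z=H$. The argument for $\sigma'$ is the same.
\end{proof}

\begin{definition}\label{def:matroid}
Let $\theta\notin\F$ be an element of an extension field of $\F$, let $f:=a-\theta o$, and let
\[
X:=\{o,f\}\cup\{\ell_\lambda:\lambda\in\F-\{\sigma,\sigma'\}\}.
\]
For a signing $\eps$, we denote by $M_\eps$ the matroid on $E(G)\cup X$ represented by the vectors above.
\end{definition}

By Lemma~\ref{lem:free}, a set not containing $f$ spans $f$ if and only if it spans $\Lambda$. So $M_\eps$ does not depend on $\theta$, and it is representable over every proper extension of $\F$. Note that $M_\eps|X\cong U_{2,q}$.

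\begin{lemma}\label{lem:minors}
If $e\in E(L)$, then both $M_\eps\delete e$ and $M_\eps/e$ are $\F$-representable.
\end{lemma}

\begin{proof}
Let $M_H$ be the $\F$-representable matroid obtained by using the vector $\ell_\sigma$ for the element $f$. The rank functions of $M_\eps$ and $M_H$ differ exactly on the sets $Z\cup f$ such that $f\notin Z$ and $Z$ spans $\ell_\sigma$ but not $\Lambda$. Such a set $Z$ contains no element of $X$, so it is a set of edges with value $\sigma$. By Lemma~\ref{lem:values}, the two rank functions differ only on $H\cup f$. In the same way, using $\ell_{\sigma'}$ gives an $\F$-representable matroid $M_V$ whose rank function differs from that of $M_\eps$ only on $V\cup f$.

The edge $e$ is in exactly one of $H$ and $V$. If $e\in H$, then $M_\eps\delete e=M_H\delete e$ and $M_\eps/e=M_V/e$. If $e\in V$, then $M_\eps\delete e=M_V\delete e$ and $M_\eps/e=M_H/e$.
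\end{proof}

In the next lemma we must allow for representations in which both the weights and the coefficients of the edges differ from ours.

\begin{lemma}\label{lem:nonrep}
The matroid $M_\eps$ is not $\F$-representable.
\end{lemma}

\begin{proof}
Suppose $M_\eps$ is represented by vectors $[e]$ in an $\F$-space $W$ of dimension $|U|+1$.

For $v\in U$, consider the flat of $M_\eps$ formed by the elements whose defining vectors have $v$-coordinate zero. It contains $o$ and all edges not incident with $v$, so it is a hyperplane by Lemma~\ref{lem:graphfacts}\eqref{it:g3}. Let $\phi_v$ be a nonzero linear functional on $W$ vanishing on this hyperplane. The values of the $\phi_v$ on $H$ form a triangular matrix with nonzero diagonal, by Lemma~\ref{lem:graphfacts}\eqref{it:g1}. So the $\phi_v$ are linearly independent. They all vanish on $[o]$, and hence $W$ has a basis $\{[o]\}\cup\{\hat v:v\in U\}$ in which $\phi_v$ gives the coefficient of $\hat v$. In this basis:
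\begin{itemize}
\item if $e$ is an edge, then $\hat v$ occurs in $[e]$ if and only if $v$ is an end of $e$;
\item $\hat v$ occurs in $[f]$ if and only if $v$ is a source.
\end{itemize}

Both $\cl(H)$ and $\cl(V)$ are hyperplanes of $M_\eps$, and both are disjoint from $X$. Let $y$ and $y'$ be the linear functionals on $W$ that vanish on $H$ and on $V$ respectively, and take the value $1$ on $[o]$. The elements of $X$ occupy $q$ of the $q+1$ points of a line of $W$. Each of $y$ and $y'$ vanishes at some point of this line, so both vanish at the one unoccupied point. Hence $y-y'$ vanishes on the entire line, and in particular on $[f]$.

Define $\delta(v):=(y-y')(\hat v)$ for $v\in U$, and $\delta(v):=0$ if $v$ is a sink.

\begin{claim}
$\delta(s_j)=0$ for $1\leq j\leq k$.
\end{claim}

\begin{subproof}
Both functionals vanish on each link. So $\delta$ is zero at one end of a link if and only if it is zero at the other.

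We show the same for the ends of $H_i$, where $0<i<m$. The cycle $H_i\cup V_i$ contains at most one sink, and the product of its signs is $1$. So it is a circuit of $M_\eps$, and there are nonzero scalars $\mu_e$ with
\[
w:=\sum_{e\in H_i}\mu_e[e]=\sum_{e\in V_i}\mu_e[e].
\]
As the two paths are internally disjoint, $\hat v$ occurs in $w$ if and only if $v$ is one of their common ends. Both $y$ and $y'$ vanish on $w$. So $\delta(d_i^-)=0$ if and only if $\delta(d_i^+)=0$.

The claim follows by moving along the path of $H$ from $t_j$ to $s_j$.
\end{subproof}

Since $y-y'$ vanishes on $[f]$, the claim implies that $\delta(s_{k+1})=0$ as well. The legs $H_0$ and $V_m$ meet only in $s_{k+1}$. So there is a linear functional that takes the value $1$ on $[o]$, agrees with $y$ on the basis vectors of the vertices of $H_0$, and agrees with $y'$ on those of $V_m$. It vanishes on $H_0\cup V_m$, and therefore $o\notin\cl(H_0\cup V_m)$. But in the defining representation, $H_0\cup V_m$ spans the nonzero vector $(b_{k+1}-b_{k+2})o$. This is a contradiction.
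\end{proof}

For each signing $\eps$, choose a minor $N_\eps$ of $M_\eps$ that is minimal subject to not being $\F$-representable. The last two lemmas give:

\begin{corollary}\label{cor:excluded}
The matroid $N_\eps$ is an excluded minor for $\F$-representability, and $E(L)\subseteq E(N_\eps)$.
\end{corollary}

\section{The main result}

It remains to locate grids in the matroids $N_\eps$, and to show that these matroids fall into many isomorphism classes. From now on we assume that $k$ is large.

A vertex of $L$ is \emph{inner} if its coordinates satisfy $0<j<i<m$, and an edge is \emph{inner} if both its ends are. The inner edges form two disjoint subgraphs of the square lattice. Let $Q$ be the square grid induced in $T^+$ by the vertices with
\[
m/2+2\leq i\leq m-2\qquad\text{and}\qquad 2\leq j\leq m/2-2 .
\]
The vertices of $Q$ and all their neighbours are inner. By a \emph{face} we mean the edge set of a unit square.

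\begin{lemma}\label{lem:inner}
Let $\eps$ be a signing.
\begin{enumerate}
\item\label{it:i1} The matroids $N_\eps$ and $M_\eps$ have the same restriction to the inner edges. In it, any three elements are independent, and the 4-element circuits are the faces whose signs have product $1$.
\item\label{it:i2} Let $F$ be a face of $Q$ and $e\in F$. Then $F-e$ is closed in $N_\eps$ if and only if the signs of $F$ have product $-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $N_\eps=M_\eps/Y\delete Y'$. By Corollary~\ref{cor:excluded}, $Y$ consists of links and elements of $X$. Their vectors are zero at all inner vertices, whereas the vectors of inner edges are zero in all other coordinates. So contracting $Y$ does not change the restriction to the inner edges. A dependent set of inner edges contains a cycle, and a cycle of inner edges is dependent exactly when its signs have product $1$. This proves \eqref{it:i1}.

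Let $g\notin F-e$ be in the closure of $F-e$ in $N_\eps$. The vector of $g$ is the sum of a vector in $\spn(F-e)$ and a vector in $\spn(Y)$. The first summand is nonzero, because an excluded minor has no loops. So $g$ is an edge with an end on $F$. Its other end is then inner, and hence also on $F$. Thus $g=e$, and \eqref{it:i2} follows from \eqref{it:i1}.
\end{proof}

We now describe a large family of signings. A \emph{cell} is a $6\times6$ array of faces of $Q$. Its \emph{switch} is the edge shared by the faces in positions $(3,3)$ and $(3,4)$. These two faces are \emph{special}, and the others are \emph{plain}. A \emph{block} is a $b\times b$ array of cells, where $b:=\lceil m^{1/4}\rceil$.

In $Q$, fix an $(m/8)\times(m/8)$ subgrid $Q_0$ and $\Theta(m^2/b^2)$ blocks, all pairwise vertex-disjoint. Let $\mathcal S$ be the set of signings in which every negative edge of $T^+$ is a switch of one of these blocks. Then $|\mathcal S|=2^{\Theta(m^2)}$.

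\begin{lemma}\label{lem:count}
For each $\eps_0\in\mathcal S$, there are at most $2^{O(m^{3/2}\log m)}$ signings $\eps\in\mathcal S$ with $N_\eps\cong N_{\eps_0}$.
\end{lemma}

\begin{proof}
For each such $\eps$, fix an isomorphism $\psi:N_\eps\to N_{\eps_0}$. Call a block \emph{good} if $\psi$ maps all its edges to inner edges, and \emph{bad} otherwise. The graph $G$ has $O(m)$ edges that are not inner. At most two inner edges are mapped into $X$, by Lemma~\ref{lem:inner}\eqref{it:i1}, since $X$ has rank two. So there are $O(m)$ bad blocks.

\begin{claim}
Given $\eps_0$, there are $O(m^2)$ possibilities for the signs in a good block.
\end{claim}

\begin{subproof}
By Lemma~\ref{lem:inner}\eqref{it:i1}, $\psi$ maps the plain faces of the block to distinct faces, and it preserves the relation of sharing an edge. Call a $2\times2$ array of faces a \emph{quad}. Four distinct faces, each sharing an edge with the next in cyclic order, form a quad. So $\psi$ maps quads of plain faces to quads.

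There are $O(m^2)$ choices for the images of the four faces of one such quad. Two adjacent faces of the square lattice lie in exactly two quads. Hence these images determine the images of the faces of every quad of plain faces that shares two faces with the first. Each pair of special faces is surrounded, within its cell, by a ring of plain faces of width at least two. So repeating this step determines the images of all plain faces of the block.

Let $e$ be a switch, let $F$ be a face containing $e$, and let $g\in F-e$. Then $g$ lies in a plain face $F'$, and each of the other three edges of $F'$ is shared with another plain face of the block. So the images of those three edges are determined, and hence so is $\psi(g)$. Thus $\psi(F-e)$ is determined. By Lemma~\ref{lem:inner}\eqref{it:i2}, we have $\eps(e)=-1$ if and only if $\psi(F-e)$ is closed in $N_{\eps_0}$.
\end{subproof}

There are $2^{O(m^2/b^2)}$ choices for the set of bad blocks, and $2^{O(mb^2)}$ choices for the signs in them. By the claim, there are $2^{O((m^2/b^2)\log m)}$ choices for the signs in the good blocks. The product of these numbers is $2^{O(m^{3/2}\log m)}$.
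\end{proof}

We can now put the pieces together.

\begin{theorem}\label{thm:main}
There are positive constants $C$, $c_0$, and $k_0$ such that the following holds. Let $k\geq k_0$ be an integer, and let $\F$ be a finite field of characteristic at least $Ck^6$. Then there are at least $2^{c_04^k}$ pairwise non-isomorphic excluded minors for $\F$-representability, each of which
\begin{enumerate}
\item has at least $2\cdot4^k$ elements;
\item has the cycle matroid of the $2^{k-3}\times2^{k-3}$ grid as a restriction; and
\item is representable over every proper extension field of $\F$.
\end{enumerate}
\end{theorem}

\begin{proof}
Consider the matroids $N_\eps$ with $\eps\in\mathcal S$. By Corollary~\ref{cor:excluded}, each is an excluded minor containing the $2m^2$ edges of $L$. All edges of $Q_0$ are positive, so Lemma~\ref{lem:inner}\eqref{it:i1} shows that $N_\eps|E(Q_0)$ is the cycle matroid of $Q_0$. The third property is inherited from $M_\eps$. By Lemma~\ref{lem:count}, the number of isomorphism classes is at least
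\[
|\mathcal S|\,/\,2^{O(m^{3/2}\log m)}=2^{\Omega(m^2)},
\]
and $m^2=4^k$.
\end{proof}

The theorems of the introduction follow quickly. We use the facts that the $n\times n$ grid has branch width $n$ for $n\geq2$ (see \cite{RSX}), that a 2-connected graph has the same branch width as its cycle matroid \cite{HM}, and that branch width does not increase under taking minors.

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
Apply Theorem~\ref{thm:main} with $k:=\lfloor(p/C)^{1/6}\rfloor$. It gives at least $2^{c_04^k}$ excluded minors of branch width at least $2^{k-3}$. So any positive $c<C^{-1/6}$ will do.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:relax}]
Choose $k$ in the same way, let $\F:=\GF(p)$, and let all signs be positive. Extend the matroid represented by the edges of $G$ by an element $g$, using the vector $\ell_\sigma$ to get $M_1$ and the vector $\ell_\tau$ to get $M_2$. By Lemma~\ref{lem:values}, a set $Z$ of edges spans $g$ in $M_2$ exactly when it spans $\Lambda$, and it spans $g$ in $M_1$ exactly when it spans $\Lambda$ or equals $H$. So the rank functions differ only on $H\cup g$, which is a basis of $M_2$. In $M_1$ this set is dependent and not spanning, its proper subsets are independent, and its proper supersets are spanning. It is therefore a circuit-hyperplane, whose relaxation gives $M_2$. Both matroids have the cycle matroid of $Q_0$ as a restriction.
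\end{proof}

Our bounds depend on the characteristic of the field, because Lemma~\ref{lem:weights} imitates the order of the integers. They say nothing about the growth of the excluded minors for $\GF(2^n)$, and it would be interesting to know whether these can be exponentially large in a power of $2^n$. In the other direction, we do not know whether every excluded minor for $\GF(q)$-representability has at most $2^{q^{O(1)}}$ elements. By Theorem~\ref{thm:intro}, a bound of this form would be best possible up to the power of $q$.

\end{document}
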